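\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of the extension theorem]{A short proof of the extension theorem for two-dimensional mean curvature flow with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo proved that a mean curvature flow of compact, embedded surfaces with free boundary on a mean convex surface in $\R^3$ cannot become singular while its mean curvature and perimeter are bounded. We give a short proof based on a two-point maximum principle. The proof does not assume the perimeter bound, and it covers closed surfaces as well.
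\end{abstract}

\maketitle

\section{Introduction}

A family of surfaces $\{\Sigma_t\}_{0\le t<T}$ in $\R^3$ is a mean curvature flow (MCF) if its position vector obeys
\[
(\partial_tX)^\perp=\vec H .
\]
If the surfaces are closed and $T$ is the first singular time, the second fundamental form $A$ is unbounded as $t\nearrow T$ (cf. \cite{H1}). The extension problem asks whether its trace $H$ is unbounded too.

For hypersurfaces of high dimension the answer is no (cf. \cite{St1}). For closed, embedded surfaces in $\R^3$, Li and Wang \cite{LW} showed that the answer is yes. The difficulty is to prevent several sheets of the flow from collapsing onto one plane. Their theorem now also follows from the multiplicity one theorem of Bamler and Kleiner \cite{BK}, whose first-singular-time case has a second proof by Sun, Wang and Xue \cite{SWX}. These works concern surfaces without boundary.

Now let $U\subset\R^3$ be a domain, with boundary $\Gamma$ and inward unit normal $\nu$. A surface $\Sigma\subset\overline U$ has \emph{free boundary} on $\Gamma$ if $\partial\Sigma=\Sigma\cap\Gamma$ and $\nu$ is tangent to $\Sigma$ along $\partial\Sigma$. Stahl \cite{S} constructed MCF with this boundary condition. Guo \cite[Theorem 6.1]{G} proved that when $\Gamma$ is mean convex, a compact, embedded flow extends past a finite time $T$ provided that $H$ and the length of $\partial\Sigma_t$ are bounded on $[0,T)$. His proof carries the method of \cite{LW} over to the boundary. It passes through Gaussian monotonicity, pseudolocality, a compactness theory for flows, a special choice of blow-up times, the parabolic Harnack inequality, a stability inequality, and the regularity theorems of Allard and White.

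In Theorem \ref{main} we prove Guo's theorem without these tools, assuming only the bound on $H$. The case $U=\R^3$ is the theorem of Li and Wang. Our inputs are the Gauss--Bonnet theorem, the monotonicity identity for a fixed surface, linear Schauder estimates and short-time existence. The central point is the inequality
\begin{equation}\label{key}
\Theta\le1,
\end{equation}
where $\Theta$ is the area density at time $T$ and at an arbitrary point $O$, the flow having been doubled across $\Gamma$ if $O\in\Gamma$. It rests on two observations.
\begin{enumerate}
\item At scale $r$, the Gauss curvature measure changes at a rate of at most $C/r$. Its limit as $t\nearrow T$ is a finite measure, so it has little mass in small annuli about $O$. Hence in the region $T-t\ll|X|\ll1$ the flow consists of $\Theta$ nearly flat sheets, at distance $o(|X|)$ from each other.
\item Since $|X|$ is strictly subharmonic on such a sheet, there is a barrier in this region which keeps different sheets at distance at least $c|X|$.
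\end{enumerate}
The mean convexity of $\Gamma$ is used once, to let $\Gamma$ itself play the role of a sheet in (2).

Several ingredients come from earlier work. The use of Gauss--Bonnet, and the insight that a bound on $H$ controls scale $r$ for much longer than $r^2$, are from \cite{LW,G}. Stolarski \cite{St2} related blow-ups of flows with bounded $H$ to the density of the final time slice. Reflection across $\Gamma$ is used in \cite{GJ,B,E,G}, and the first variation bound for the perimeter is well known (cf. \cite{E}). Lemma \ref{conc} is a point-picking argument of the kind found in \cite{CS,LW}. Two-point maximum principles for MCF appear in \cite{H2,A}. The closest relatives of (2) are Ilmanen's localized avoidance principle (see the appendix on it in \cite{CCMS}) and the inequality for the logarithm of the separation in \cite{BK}. For quantitative avoidance with free boundary, see \cite{BH}.

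Section \ref{prelim} collects the standard tools. Section \ref{hyp} states the assumptions and doubles the flow. Observation (1) is proved in Section \ref{curv}, and observation (2) and \eqref{key} in Section \ref{unity}. Section \ref{final} deduces the theorem.

\section{Preliminaries}\label{prelim}

This section recalls the monotonicity of area ratios, the first variation of the Gauss curvature measure, and two facts from parabolic theory.

We write $B_r(Q)$ for an open ball in $\R^3$, $B_r=B_r(O)$ where $O$ is the origin, and $D_r$ for a disc about the origin of a plane. A surface $S$ has area $|S|$, metric $g$, local unit normal $N$, second fundamental form $A_{jk}=\partial^2_{jk}X\cdot N$, mean curvature vector $\vec H=HN$ and Gauss curvature $K$, so that
\begin{equation}\label{gauss}
|A|^2=H^2-2K.
\end{equation}
Ambient derivatives are denoted by $D$ and intrinsic ones by $\nabla$, and $\tr$ is the trace over the tangent plane. A family of surfaces is called $C^2$ if it has two continuous derivatives in space and one in time. H\"older norms in space-time are parabolic, with the fixed exponent $\alpha=\frac12$.

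\begin{lem}[Monotonicity of Area Ratio]\label{mono}
Let $S$ be a $C^2$ surface without boundary, properly embedded in a neighborhood of $\overline{B_R(Q)}$. For $0<r<R$,
\[
\frac{|S\cap B_r(Q)|^{1/2}}{r}\le\frac{|S\cap B_R(Q)|^{1/2}}{R}+\frac12\|H\|_{L^2(S\cap B_R(Q))}.
\]
If $H\equiv0$, $Q\in S$ and $A(Q)\neq0$, then $|S\cap B_R(Q)|>\pi R^2$.
\end{lem}

\begin{proof}
Take $Q=O$ and put
\[
I(r)=\int_{S\cap B_r}\Big(\frac1{r^2}+\frac{X\cdot\vec H}{2r^2}+\frac{H^2}{16}\Big).
\]
The divergence theorem for the field $(\max\{|X|,r\}^{-2}-R^{-2})_+X$ gives Simon's identity \cite[Section 1]{Si}:
\[
I(R)-I(r)=\int_{S\cap B_R\setminus B_r}\Big|\frac{X^\perp}{|X|^2}+\frac{\vec H}4\Big|^2\ge0.
\]
By Cauchy--Schwarz, $I(r)^{1/2}$ differs from $|S\cap B_r|^{1/2}/r$ by at most $\frac14\|H\|_{L^2(S\cap B_r)}$. This proves the first claim. In the second, $I(0+)=\pi$. If also $I(R)=\pi$, then $X^\perp\equiv0$, so $S$ is a cone near $O$ and $A(O)=0$.
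\end{proof}

The next formulas are classical (cf. \cite{R}). What matters to us is that no derivative of the speed occurs in them.

\begin{lem}[Variation of Area and Gauss Curvature]\label{var}
Let $\{S_t\}$ be a $C^2$ family of surfaces without boundary, properly embedded in an open set $\Omega$, with normal velocity $VN$. For $\phi\in C_c^2(\Omega)$,
\begin{align*}
\frac d{dt}\int_{S_t}\phi&=\int_{S_t}V\,(N\cdot D\phi-H\phi),\\
\frac d{dt}\int_{S_t}\phi K&=\int_{S_t}V\,\big(3K\,N\cdot D\phi+\langle Hg-A,D^2\phi\rangle\big).
\end{align*}
\end{lem}

\begin{proof}
By a partition of unity and mollification of local graphs, we may assume that the family is smooth. The first formula follows from $\partial_t\,d\mathcal H^2=-VH\,d\mathcal H^2$. The cofactor tensor $E=Hg-A$ satisfies $EA=K\,\mathrm{Id}$, and it is divergence free by the Codazzi equation. From $\partial_tA^j_k=\nabla^j\nabla_kV+V(A^2)^j_k$ we get $\partial_tK=\langle E,\nabla^2V\rangle+VHK$. Therefore
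\[
\frac d{dt}\int\phi K=\int VK\,N\cdot D\phi+\phi\langle E,\nabla^2V\rangle=\int V\big(K\,N\cdot D\phi+\langle E,\nabla^2\phi\rangle\big).
\]
Finally, $\nabla^2\phi=D^2\phi+(N\cdot D\phi)A$ on tangent vectors, and $\langle E,A\rangle=2K$.
\end{proof}

We quote the following two results.

\begin{lem}[Interior Schauder Estimate, {\cite[Chapter IV]{L}}]\label{schauder}
Let $u$ be a bounded $C^2$ solution of a uniformly parabolic equation $\partial_tu=a^{jk}\partial^2_{jk}u+f$ on $D_{2\delta}\times(-1,0]$, with $a^{jk},f\in C^{\alpha}$. Then the $C^{2,\alpha}$ norm of $u$ on $D_\delta\times[-\frac12,0]$ is bounded in terms of $\delta$, the ellipticity, $\sup|u|$, and the $C^\alpha$ norms of $a^{jk}$ and $f$.
\end{lem}

\begin{lem}[Short-Time Existence, \cite{S}]\label{exist}
A compact, embedded $C^{2,\alpha}$ surface with free boundary on a $C^{3,1}$ surface $\Gamma=\partial U$ is the initial surface of an embedded MCF with free boundary on $\Gamma$, which is $C^2$ up to the initial time.
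\end{lem}

Stahl works with smooth $\Gamma$, but $C^{3,1}$ is enough, and his theory is used in this generality in \cite{G}. Indeed, write nearby surfaces as graphs along a transverse $C^{2,1}$ line field tangent to $\Gamma$. The flow becomes a quasilinear parabolic equation with H\"older coefficients and a compatible oblique boundary condition with $C^{1,\alpha}$ coefficients, to which the standard local theory applies (cf. \cite[Chapter VIII]{L}).

\section{Hypotheses}\label{hyp}

For the rest of the paper, $T<\infty$ and $\{\Sigma_t\}_{0\le t<T}$ is a compact, embedded $C^2$ MCF in $\overline U\subset\R^3$ with free boundary on $\Gamma=\partial U$. We allow $\partial\Sigma_t$ and $\Gamma$ to be empty. Our assumptions are:
\begin{itemize}
\item $\Gamma$ is a properly embedded $C^{3,1}$ surface, and $\vec H_\Gamma=H_\Gamma\,\nu$ with $H_\Gamma\ge0$;
\item $|H|\le\Lambda<\infty$ on $\Sigma_t$ for $0\le t<T$.
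\end{itemize}
Since its speed is bounded, the flow stays in a compact set. Constants $C$ may depend on the flow, on $\Gamma$ and on the base point chosen below, but never on time or scale. In this section we bound the energy, and then remove the boundary by reflection.

\begin{lem}[Perimeter and Energy]\label{energy}
For $0\le t<T$,
\[
|\Sigma_t|+\mathcal H^1(\partial\Sigma_t)+\int_{\Sigma_t}|A|^2\le C.
\]
\end{lem}

\begin{proof}
The area is non-increasing. Fix a $C^1$ vector field $Z$ on $\R^3$ that equals $\nu$ on $\Gamma$. As $\nu$ is the inward conormal of $\partial\Sigma_t$,
\[
\mathcal H^1(\partial\Sigma_t)=-\int_{\Sigma_t}\big(\tr DZ+\vec H\cdot Z\big)\le C.
\]
The geodesic curvature of $\partial\Sigma_t$ in $\Sigma_t$ is a normal curvature of $\Gamma$, so it is bounded. The Euler characteristic is constant. Hence the Gauss--Bonnet theorem bounds $|\int_{\Sigma_t}K|$, and \eqref{gauss} finishes the proof.
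\end{proof}

\begin{defn}[The Doubled Flow]\label{double}
Fix a point of $\overline U$ and make it the origin $O$. If $O\in\Gamma$, let $d$ be the signed distance to $\Gamma$, positive in $U$, and let
\[
\sigma(X)=X-2d(X)\,Dd(X)
\]
be the reflection in $\Gamma$. Near $O$, $d$ is $C^{3,1}$ and $\sigma$ is a $C^{2,1}$ involution. After a parabolic dilation we may assume that this holds on $B_4$, and that $\sigma$ is $C^1$-close there to the reflection in $T_O\Gamma$. If $O\in U$, we dilate so that $B_4\subset U$ and set $d\equiv0$, $\sigma=\mathrm{id}$. In both cases let
\[
S_t=\big(\Sigma_t\cup\sigma(\Sigma_t\cap B_3)\big)\cap B_2.
\]
\end{defn}

From now on $A$, $H$, $K$ and the normal speed $V$ refer to $S_t$, in the Euclidean metric. Note that $S_t\cap\overline U=\Sigma_t\cap B_2$.

\begin{lem}\label{basic}
The $S_t$ form a $C^2$ family of surfaces without boundary, properly embedded in $B_2$. For $0<r\le1$ they satisfy
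\begin{gather}
|V|\le C,\qquad|H|\le C(1+|X||A|),\label{pointwise}\\
\int_{S_t}|A|^2\le C,\qquad|S_t\cap B_r|\le Cr^2,\qquad\int_{S_t\cap B_r}H^2\le Cr^2.\label{integral}
\end{gather}
\end{lem}

\begin{proof}
Near a point of $\partial\Sigma_t$, use $C^{2,1}$ coordinates in which $y_2=d$ and $y_1,y_3$ are constant along the normal lines of $\Gamma$. Then $\sigma$ changes the sign of $y_2$. For a suitable choice of $y_1,y_3$, the flow is a graph $y_3=v(y_1,y_2,t)$ over $\{y_2\ge0\}$, with $\partial_2v=0$ on $\{y_2=0\}$. The even extension of $v$ is $C^2$. Since $\Sigma_t$ meets $\Gamma$ only along its boundary, the first assertion follows.

On $\Sigma_t$, \eqref{pointwise} is our assumption. The speed of $\sigma(\Sigma_t)$ is bounded because $D\sigma$ is. Moreover $D\sigma=I-2Dd\otimes Dd-2dD^2d$ is orthogonal up to an error $O(|X|)$. By the chain rule, the fundamental forms of $\sigma(\Sigma_t)$ are related to those of $\Sigma_t$ by
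\[
\tilde g=g+O(|X|),\qquad\tilde A=(\tilde N\cdot D\sigma(N))\,A+O(1),
\]
where $C^{-1}\le|\tilde N\cdot D\sigma(N)|\le C$. Taking the trace gives \eqref{pointwise}. With Lemma \ref{energy}, these relations also give $\int_{S_t}(1+|A|^2)\le C$. The second bound in \eqref{integral} then follows from Lemma \ref{mono}, and the third from \eqref{pointwise}.
\end{proof}

\begin{lem}[Local Graphs]\label{graph}
There is $r_0>0$ with the following property. Let $Q\in S_s\cap B_1$ and $0<r\le\min\{r_0,\sqrt s\}$, and suppose that $|A|\le1/r$ in $B_r(Q)\times[s-r^2,s]$. Then the surfaces
\[
r^{-1}(S_{s+r^2\tau}-Q),\qquad-\tfrac12\le\tau\le0,
\]
contain the graphs of functions $u(\cdot,\tau)$ over $D_{1/20}\subset T_QS_s$, with $u(0,0)=0$ and $\|u\|_{C^{2,\alpha}}\le C$.
\end{lem}

\begin{proof}
For $-1\le\tau\le0$ the rescaled surfaces have $|A|\le1$ and speed at most $Cr$ in $B_1$. At $\tau=0$ they contain a graph through the origin over $\overline{D_{1/10}}$, with $|Du|\le\frac12$. Continue it backward in time for as long as $|Du|<1$ and $|u|<\frac12$. During this time $|D^2u|\le3$ and $|\partial_\tau u|\le Cr$, so interpolation gives
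\[
|Du(x,\tau)-Du(x,\tau')|\le C\sqrt{r|\tau-\tau'|}.
\]
If $r_0$ is small, the graph therefore persists until $\tau=-1$. Also, $(x,u,Du)$ is uniformly Lipschitz in the parabolic distance.

On one side of $\Gamma$, $S_t$ moves by mean curvature in the Euclidean metric. On the other side it does so in the pull-back of that metric by $\sigma$, which is $C^{1,1}$. Thus
\[
\partial_\tau u=a^{jk}\partial^2_{jk}u+f,
\]
where $a^{jk}$ is the inverse of the induced metric and $f$ comes from the ambient Christoffel symbols. On each side, $a^{jk}$ and $f$ are bounded Lipschitz functions of $(x,u,Du)$, uniformly in $r$. The two ambient metrics agree at points of $\Gamma$, so $a^{jk}$ is continuous across $\Gamma$. So is $f=\partial_\tau u-a^{jk}\partial^2_{jk}u$, because $u$ is $C^2$. Hence both are uniformly $C^\alpha$ on the whole cylinder, and Lemma \ref{schauder} applies.
\end{proof}

\section{Area Ratio and Curvature Estimates}\label{curv}

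In this section we show that near $O$ the surface $S_t$ resembles a plane with multiplicity at all small scales much larger than $T-t$. We begin with a lemma saying that high curvature costs both energy and area.

\begin{lem}[Concentration of Energy and Area]\label{conc}
Suppose that $P_i\in S_{s_i}$, $P_i\to O$, $s_i\to T$, $r_i\to0$ and $\liminf r_i|A|(P_i,s_i)>0$. Then, along a subsequence, there are times $t_i\in[s_i-r_i^2,s_i]$ and balls $B_{\rho_i}(Q_i)\subset B_{r_i}(P_i)$ such that
\[
\liminf_{i\to\infty}\int_{S_{t_i}\cap B_{\rho_i}(Q_i)}|A|^2>0,\qquad
\liminf_{i\to\infty}\frac{|S_{t_i}\cap B_{\rho_i}(Q_i)|}{\pi\rho_i^2}>1.
\]
\end{lem}

\begin{proof}
Fix $\eta\in(0,\frac12]$ with $r_i|A|(P_i,s_i)\ge4\eta$ for large $i$. Start at $(Q,t)=(P_i,s_i)$ and write $h=\eta/|A|(Q,t)$. If $|A|$ exceeds $2|A|(Q,t)$ at some point of $B_h(Q)\times[t-h^2,t]$, move to that point and repeat. Initially $h\le r_i/4$, and each move at least halves $h$. So all these cylinders lie in $B_{r_i}(P_i)\times[s_i-r_i^2,s_i]$. Since $|A|$ is bounded there, the process stops at some $(Q_i,t_i)$, with $h=h_i$.

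Now $|A|\le1/h_i$ in $B_{h_i}(Q_i)\times[t_i-h_i^2,t_i]$. By Lemma \ref{graph} and the Arzel\`a--Ascoli theorem, a subsequence of $h_i^{-1}(S_{t_i}-Q_i)$ contains graphs converging in $C^2$ to a graph over $D_{1/20}$. The limit passes through the origin, where it has $|A|=\eta$. It is minimal by \eqref{pointwise}, since $h_i\to0$ and $Q_i\to O$. In $B_{1/40}$ it has positive energy and, by Lemma \ref{mono}, area ratio greater than one. Take $\rho_i=h_i/40$.
\end{proof}

\begin{defn}[Admissible Sequences]
A sequence $(r_i,t_i)$ with $r_i>0$ and $t_i<T$ is \emph{admissible} if $r_i\to0$ and $(T-t_i)/r_i\to0$.
\end{defn}

\begin{lem}[Density and Energy Decay]\label{decay}
There is a number $\Theta\ge0$, called the density at $O$, such that for every admissible sequence and every $\psi\in C_c^2(\R^3\setminus\{O\})$,
\begin{equation}\label{limits}
\frac{|S_{t_i}\cap B_{r_i}|}{\pi r_i^2}\to\Theta,\qquad\int_{S_{t_i}}\psi(X/r_i)\,|A|^2\to0.
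\end{equation}
\end{lem}

\begin{proof}
By \eqref{integral}, along some sequence of times tending to $T$, the measures $d\mathcal H^2$ and $K\,d\mathcal H^2$ on $S_t$ converge weakly in $B_1$ to a finite measure $\mu$ and a finite signed measure $\omega$. For $\psi\in C_c^2(\R^3)$ and small $r$, put $\psi_r(X)=\psi(X/r)$. Lemmas \ref{var} and \ref{basic} give
\begin{align*}
\Big|\frac d{dt}\,\frac1{r^2}\int_{S_t}\psi_r\Big|+\Big|\frac d{dt}\int_{S_t}\psi_rK\Big|
&\le C(\psi)\int_{S_t\cap\operatorname{spt}\psi_r}\Big(\frac1{r^3}+\frac{|A|}{r^2}+\frac{|A|^2}r\Big)\\
&\le\frac{C(\psi)}r.
\end{align*}
Integrating in time, we obtain
\begin{equation}\label{lipschitz}
\frac1{r^2}\Big|\int_{S_t}\psi_r-\int\psi_r\,d\mu\Big|+\Big|\int_{S_t}\psi_rK-\int\psi_r\,d\omega\Big|\le C(\psi)\,\frac{T-t}r.
\end{equation}

Lemma \ref{mono} and \eqref{integral} give in the limit $\mu(B_r)^{1/2}/r\le\mu(B_R)^{1/2}/R+CR$ for $r<R<1$. Hence $\Theta=\lim_{r\to0}\mu(B_r)/\pi r^2$ exists. For radial $\psi$ it follows that $r^{-2}\int\psi_r\,d\mu\to\Theta\int_{\R^2}\psi$. Squeeze the indicator function of $B_1$ between such functions and use \eqref{lipschitz}. This gives the first limit.

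If $\psi$ vanishes near $O$, then $\psi_r\to0$ pointwise as $r\to0$, so $\int\psi_r\,d\omega\to0$ by dominated convergence. By \eqref{lipschitz}, $\int_{S_{t_i}}\psi_{r_i}K\to0$. The second limit now follows from \eqref{gauss} and the last bound in \eqref{integral}.
\end{proof}

\begin{prop}[Flat Blow-Ups]\label{flat}
The density $\Theta$ is an integer. For every admissible sequence, a subsequence of $r_i^{-1}S_{t_i}$ converges in $C^2_{\mathrm{loc}}(\R^3\setminus\{O\})$, with multiplicity $\Theta$, to a plane $\Pi$ through $O$.
\end{prop}

\begin{proof}
First we show that the curvature of $r_i^{-1}S_{t_i}$ tends to zero locally uniformly away from $O$. If not, then along a subsequence there are $P_i\in S_{t_i}$ with $P_i/r_i\to P\ne O$ and $\liminf r_i|A|(P_i,t_i)>0$. Apply Lemma \ref{conc} with the radii $|P_i|/2$. It gives times $t_i'=t_i-O(r_i^2)$ at which the energy in $B_{|P_i|/2}(P_i)$ is bounded away from zero. As $(r_i,t_i')$ is admissible, this contradicts \eqref{limits}.

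In view of the area bound, a subsequence converges away from $O$ to a finite union of planes with integer multiplicities. No area concentrates at $O$, by \eqref{integral}. So \eqref{limits}, applied to $(sr_i,t_i)$, shows that the limit has area $\Theta\pi s^2$ in $B_s$ for every $s>0$. Taking $s$ small, we see that the planes through $O$ have total multiplicity $\Theta$. Taking $s$ large, we see that there are no other planes. Finally, two different planes through $O$ would cross transversally away from $O$, which is impossible since the $S_{t_i}$ are embedded.
\end{proof}

\section{Unity of the Density}\label{unity}

Our aim here is to prove $\Theta\le1$. We first split the flow near $(O,T)$ into sheets, then construct a barrier, and finally compare the barrier with the distance between two sheets.

In place of $|X|$ we use the $\sigma$-invariant function (cf. \cite{B})
\[
\varrho(X)=\Big(\frac{|X|^2+|\sigma(X)|^2}2\Big)^{1/2}.
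\]
By invariance, $\partial_\nu\varrho=0$ on $\Gamma\setminus\{O\}$. The function $\varrho^2$ is $C^{2,1}$ and agrees with $|X|^2$ to second order at $O$, so $D^j(\varrho-|X|)=O(|X|^{2-j})$ for $j=0,1,2$. For small $R\in(0,1)$, put
\begin{gather*}
\mathcal T=\Big\{(r,t):\ 0<\frac{T-t}{2R}\le r\le2R\Big\},\\
\mathcal W=\big\{(X,t):\ X\in S_t,\ (\varrho(X),t)\in\mathcal T\big\}.
\end{gather*}
We call the connected components of $\mathcal W$ \emph{sheets}.

\begin{lem}[Decomposition into Sheets]\label{sheets}
If $R$ is small enough, then
\begin{equation}\label{radial}
\big||\nabla\varrho|^2-1\big|\le\tfrac1{50},\qquad\big|\varrho\,\tr D^2\varrho-1\big|\le\tfrac1{50}\qquad\text{on }\mathcal W,
\end{equation}
and there are exactly $\Theta$ sheets. Moreover, if $r_i^{-1}S_{t_i}\to\Pi$ as in Proposition \ref{flat} and $q\in\Pi$ is a unit vector, then every sheet contains points $(X_i,t_i)$ with $X_i/r_i\to q$.
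\end{lem}

\begin{proof}
On a plane through $O$ we have $|\nabla|X||=1$ and $|X|\tr D^2|X|=1$. If \eqref{radial} failed at points $(X_i,t_i)$ for a sequence $R_i\to0$, then $(\varrho(X_i),t_i)$ would be an admissible sequence violating Proposition \ref{flat}.

By \eqref{radial}, the proper map $(\varrho,t):\mathcal W\to\mathcal T$ is a submersion, hence a fiber bundle. The base is convex, so the bundle is trivial. Thus each sheet meets each fiber in exactly one closed curve. Near the unit circle of $\Pi$, the embedded surface $r_i^{-1}S_{t_i}$ consists for large $i$ of $\Theta$ graphs, ordered by height and converging to $\Pi$. So the rescaled fiber over $(r_i,t_i)$ consists of $\Theta$ curves, each converging to that circle. Both remaining claims follow.
\end{proof}

Fix such an $R$, on which constants may now depend, and let $t_0=T-R^2/2$. In the region
\begin{equation}\label{region}
t_0\le t<T,\qquad\frac{T-t}R<\varrho(X)<R,
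\end{equation}
define $w(X,t)$ by
\[
e^{w}=\frac1\varrho\Big(\varrho-\frac{T-t}R\Big)^2(R-\varrho)^2.
\]
The function $e^w$ vanishes on both edges of the region, and it is asymptotic to $R^2\varrho$ when $T-t\ll\varrho\ll1$.

\begin{lem}[The Barrier]\label{barrier}
At points of $\mathcal W$ in the region \eqref{region},
\[
e^w\le\varrho,\qquad e^w|\nabla w|\le3,\qquad\tr D^2w-\partial_tw+\tfrac34|\nabla w|^2\ge-C.
\]
\end{lem}

\begin{proof}
Put $a=(\varrho-\frac{T-t}R)^{-1}$, $b=(R-\varrho)^{-1}$ and $c=\varrho^{-1}\le a$. With primes denoting derivatives in $\varrho$,
\[
w'=2a-c-2b,\qquad w''=-2a^2+c^2-2b^2,\qquad\partial_tw=2a/R.
\]
The first claim is clear. The second follows from \eqref{radial}, $|w'|\le2\max\{a,b\}$ and $e^w\max\{a,b\}\le R^2$. For the third, note that
\[
\tr D^2w+\tfrac34|\nabla w|^2=\big(w''+\tfrac34w'^2\big)|\nabla\varrho|^2+w'\tr D^2\varrho.
\]
Since $|w''|+\frac34w'^2+c|w'|\le7(a^2+b^2)$, \eqref{radial} shows that this differs by at most $\frac7{50}(a^2+b^2)$ from
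\[
w''+\tfrac34w'^2+cw'=\tfrac23a^2+\tfrac13\big(a-\tfrac32c\big)^2+b^2+bc-6ab.
\]
Also $a^{-1}+b^{-1}\ge R/2$, that is, $ab\le2(a+b)/R$. Altogether,
\[
\tr D^2w-\partial_tw+\tfrac34|\nabla w|^2\ge\tfrac12(a^2+b^2)-\tfrac{14}R(a+b)\ge-C.\qedhere
\]
\end{proof}

\begin{prop}[Density Bound]\label{density}
At every point $O\in\overline U$ we have $\Theta\le1$.
\end{prop}

\begin{proof}
Suppose that $\Theta\ge2$. Fix an admissible sequence with $r_i^{-1}S_{t_i}\to\Pi$ and a unit vector $q\in\Pi$. If $O\in\Gamma$, choose $q\in\Pi\cap T_O\Gamma$.

\medskip
\textbf{Step 1.} \emph{Two disjoint sets that approach each other.} We define subsets $\mathcal A,\mathcal B$ of $\overline U\times[0,T)$ as follows. Note that $\sigma$ permutes the sheets.
\begin{itemize}
\item \emph{Case 1: $O\in U$.} Let $\mathcal A$ and $\mathcal B$ be two different sheets.
\item \emph{Case 2: $O\in\Gamma$ and every sheet meets $\Gamma$.} Then every sheet is $\sigma$-invariant. Let $\mathcal A$ and $\mathcal B$ be the parts in $\overline U$ of two different sheets.
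\item \emph{Case 3: $O\in\Gamma$ and some sheet misses $\Gamma$.} This sheet or its reflection lies in $U$; call that one $\mathcal A$. Let $\mathcal B=\{(Y,t):Y\in\Gamma\cap B_2,\ (\varrho(Y),t)\in\mathcal T\}$.
\end{itemize}
In each case $\mathcal A$ and $\mathcal B$ are disjoint, and their parts in $\{t\le T'\}$ are compact for every $T'<T$. Both are pieces of the original flow, except for $\mathcal B$ in Case 3. By Lemma \ref{sheets} and the choice of $q$, which is fixed by $D\sigma(O)$, there are $(X_i,t_i)\in\mathcal A$ and $(Y_i,t_i)\in\mathcal B$ with $X_i/r_i\to q$ and $Y_i/r_i\to q$.

Let $k=1+\sup_{B_1}|D^2d|$, and let $\lambda$ be a constant to be chosen. For $(X,t)\in\mathcal A$ in the region \eqref{region} and $(Y,t)\in\mathcal B$, set
\[
G(X,Y,t)=\log|X-Y|-w(X,t)-k\,d(X)-k\,d(Y)+\lambda t.
\]
Since $|X_i-Y_i|=o(r_i)$ and $e^{w(X_i,t_i)}/r_i\to R^2$, we have $G(X_i,Y_i,t_i)\to-\infty$.

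\medskip
\textbf{Step 2.} \emph{An interior minimum.} On $\{t\le T'\}$, $|X-Y|$ is bounded below, and $G\to+\infty$ as $X$ approaches either edge of \eqref{region}. So $G$ attains a minimum there, at some $(X,Y,t)$. Write
\[
\ell=|X-Y|,\qquad n=(X-Y)/\ell.
\]
The minimum value tends to $-\infty$ as $T'\to T$. Hence, whatever $\lambda$ is, for any small $\varepsilon>0$ we can choose $T'$ so that $t>t_0$ and $\ell\le\varepsilon e^{w(X,t)}$. Lemma \ref{barrier} gives
\begin{equation}\label{small}
\ell\le\varepsilon\varrho(X),\qquad\ell p\le3\varepsilon,\qquad\text{where }p=|\nabla w|(X,t).
\end{equation}
In particular $\frac12\varrho(X)<\varrho(Y)<2\varrho(X)$, so $(\varrho(Y),t)$ is interior to $\mathcal T$.

Suppose that $X\in\Gamma$. Taylor's formula gives $0\le d(Y)\le\nu(X)\cdot(Y-X)+\frac k2\ell^2$. As $\partial_\nu w=0$, the derivative of $G$ in $X$ along the inward conormal $\nu(X)$ is
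\[
\frac{\nu(X)\cdot(X-Y)}{\ell^2}-k\le-\frac k2<0,
\]
which is impossible at a minimum. The same argument gives $Y\notin\Gamma$ in Cases 1 and 2. So in all three cases $X$ and $Y$ are interior points of the time slices $\mathcal A_t$ and $\mathcal B_t$.

\medskip
\textbf{Step 3.} \emph{First derivatives.} Let $n_X$ and $n_Y$ be the projections of $n$ onto $T_X\mathcal A_t$ and $T_Y\mathcal B_t$. At the minimum,
\[
n_X=\ell\,(\nabla w+k\nabla d)(X),\qquad n_Y=-\ell k\,\nabla d(Y).
\]
Hence
\[
|n_X|+|n_Y|\le\ell(p+2k),\qquad|n_X|-|n_Y|\ge\ell(p-2k).
\]
The numbers $|n_X|$ and $|n_Y|$ are the sines of the angles that the two tangent planes make with $n^\perp$, and they are $O(\varepsilon)$ by \eqref{small}. For small $\varepsilon$, the angle between the tangent planes is therefore at most $\frac{11}{10}\ell(p+2k)$. Choose orthonormal bases $\xi_1,\xi_2$ of $T_X\mathcal A_t$ and $\zeta_1,\zeta_2$ of $T_Y\mathcal B_t$ such that $\xi_1=\zeta_1$ and $|\xi_2-\zeta_2|$ is at most this angle. By the triangle inequality in $\R^2$,
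\[
\Big(\sum_j\big(n\cdot(\xi_j-\zeta_j)\big)^2\Big)^{1/2}\ge|n_X|-|n_Y|.
\]
Since $\frac{121}{100}-2<-\frac34$, we conclude that
\begin{equation}\label{gain}
\begin{aligned}
J&:=\frac1{\ell^2}\sum_j\Big(|\xi_j-\zeta_j|^2-2\big(n\cdot(\xi_j-\zeta_j)\big)^2\Big)\\
&\le\tfrac{121}{100}(p+2k)^2-2(p-2k)_+^2\le-\tfrac34p^2+C.
\end{aligned}
\end{equation}

\medskip
\textbf{Step 4.} \emph{Second derivatives.} Let $\mathcal L$ denote the sum over $j$ of the second derivatives along the geodesics of $\mathcal A_t\times\mathcal B_t$ with initial velocities $(\xi_j,\zeta_j)$. Let $\frac d{dt}$ be the derivative when $X$ and $Y$ move with their normal velocities. At the minimum, $(\mathcal L-\frac d{dt})G\ge0$.

We have $\dot X=\vec H(X)$, so
\[
\Big(\mathcal L-\frac d{dt}\Big)\log|X-Y|=J-\frac{n\cdot(\vec H_{\mathcal B_t}(Y)-\dot Y)}\ell.
\]
In Cases 1 and 2 the last fraction vanishes. In Case 3 we have $\dot Y=0$ and $d\equiv0$ on $\mathcal B_t$. Then $n_Y=0$, and $n=\nu(Y)$ because $X\in U$. So the fraction equals $H_\Gamma(Y)/\ell\ge0$.

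For an ambient function $\phi$ restricted to a MCF, $(\Delta-\frac d{dt})\phi=\tr D^2\phi-\partial_t\phi$. In particular the terms $k\,d(X)$ and $k\,d(Y)$ contribute a bounded amount. By \eqref{gain} and Lemma \ref{barrier},
\[
0\le\Big(\mathcal L-\frac d{dt}\Big)G\le-\Big(\tr D^2w-\partial_tw+\tfrac34p^2\Big)+C-\lambda\le C'-\lambda.
\]
The constant $C'$ does not depend on $\lambda$, $\varepsilon$ or $T'$. Choosing $\lambda>C'$ at the outset gives a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{final}

\begin{thm}\label{main}
Let $\Gamma=\partial U$ be a properly embedded, mean convex $C^{3,1}$ surface in $\R^3$. Let $\{\Sigma_t\}_{0\le t<T}$, $T<\infty$, be a compact, embedded $C^2$ MCF in $\overline U$ with free boundary on $\Gamma$. If its mean curvature is uniformly bounded, then so is its second fundamental form, and the flow extends beyond time $T$ as an embedded MCF in $\overline U$ with free boundary on $\Gamma$.
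\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{The curvature is bounded.} Otherwise there are $s_i\to T$ and $P_i\in\Sigma_{s_i}$ with $|A|(P_i,s_i)\to\infty$. Passing to a subsequence, the $P_i$ converge to a point of $\overline U$, which we take as $O$ in Definition \ref{double}. Lemma \ref{conc}, with $r_i=1/|A|(P_i,s_i)$, gives $Q_i\to O$, $t_i\to T$ and $\rho_i\to0$ such that
\[
\liminf_{i\to\infty}\frac{|S_{t_i}\cap B_{\rho_i}(Q_i)|}{\pi\rho_i^2}>1.
\]
Let $R_i=(|Q_i|+\rho_i+T-t_i)^{1/2}$. Then $(R_i+|Q_i|,t_i)$ is admissible, and $|Q_i|+\rho_i=o(R_i)$. By Lemma \ref{mono}, \eqref{integral} and \eqref{limits},
\[
\frac{|S_{t_i}\cap B_{\rho_i}(Q_i)|^{1/2}}{\rho_i}\le\frac{|S_{t_i}\cap B_{R_i+|Q_i|}|^{1/2}}{R_i}+CR_i\longrightarrow\sqrt{\pi\Theta}.
\]
Thus $\Theta>1$, contrary to Proposition \ref{density}.

\medskip
\textbf{Step 2.} \emph{The flow can be restarted.} Since the speed is bounded, $\Sigma_t$ has a Hausdorff limit $\Sigma_T$. Take any point of $\Sigma_T$ as $O$. By Step 1, Lemma \ref{graph} applies with a fixed $r$ at points tending to $(O,T)$. So near $(O,T)$ the doubled flow contains a graph that is $C^{2,\alpha}$ up to time $T$, when it passes through $O$.

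In a smaller neighborhood of $(O,T)$, the doubled flow contains nothing else. Otherwise there would be points $Q_i\in S_{t_i}$ off this graph with $(Q_i,t_i)\to(O,T)$. By embeddedness, the local graphs through them are disjoint from the first graph near $O$. Then \eqref{limits}, with $r_i=(|Q_i|+T-t_i)^{1/2}$, gives $\Theta\ge2$, a contradiction.

If $O\in\Gamma$, this single graph is locally $\sigma$-invariant. It therefore meets $\Gamma$ at points tending to $O$ as $t\nearrow T$, and it does so orthogonally. Hence $\Sigma_T$ is a compact, embedded $C^{2,\alpha}$ surface with free boundary on $\Gamma$, and the flow is $C^2$ up to time $T$. Lemma \ref{exist}, applied to $\Sigma_T$, extends it.
\end{proof}

\begin{thebibliography}{CCMS}

\bibitem[A]{A} B. Andrews: Noncollapsing in mean-convex mean curvature flow, Geom. Topol. 16 (2012), 1413--1418.

\bibitem[B]{B} J. Buckland: Mean curvature flow with free boundary on smooth hypersurfaces, J. Reine Angew. Math. 586 (2005), 71--90.

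\bibitem[BH]{BH} Y. Bao, R. Haslhofer: Quantitative avoidance for free boundary flows and applications, arXiv:2609.01026.

\bibitem[BK]{BK} R. Bamler, B. Kleiner: On the multiplicity one conjecture for mean curvature flows of surfaces, arXiv:2312.02106.

\bibitem[CCMS]{CCMS} O. Chodosh, K. Choi, C. Mantoulidis, F. Schulze: Mean curvature flow with generic initial data, arXiv:2003.14344.

\bibitem[CS]{CS} H. I. Choi, R. Schoen: The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature, Invent. Math. 81 (1985), 387--394.

\bibitem[E]{E} N. Edelen: The free-boundary Brakke flow, arXiv:1602.03614.

\bibitem[G]{G} S.-H. Guo: Extension of two-dimensional mean curvature flow with free boundary, arXiv:1807.02922.

\bibitem[GJ]{GJ} M. Gr\"uter, J. Jost: Allard type regularity results for varifolds with free boundaries, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 129--169.

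\bibitem[H1]{H1} G. Huisken: Flow by mean curvature of convex surfaces into spheres, J. Differential Geom. 20 (1984), 237--266.

\bibitem[H2]{H2} G. Huisken: A distance comparison principle for evolving curves, Asian J. Math. 2 (1998), 127--133.

\bibitem[L]{L} G. Lieberman: Second order parabolic differential equations, World Scientific (1996).

\bibitem[LW]{LW} H. Li, B. Wang: The extension problem of the mean curvature flow (I), Invent. Math. 218 (2019), 721--777.

\bibitem[R]{R} R. Reilly: Variational properties of functions of the mean curvatures for hypersurfaces in space forms, J. Differential Geom. 8 (1973), 465--477.

\bibitem[S]{S} A. Stahl: Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition, Calc. Var. 4 (1996), 385--407.

\bibitem[Si]{Si} L. Simon: Existence of surfaces minimizing the Willmore functional, Comm. Anal. Geom. 1 (1993), 281--326.

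\bibitem[St1]{St1} M. Stolarski: Existence of mean curvature flow singularities with bounded mean curvature, Duke Math. J. 172 (2023).

\bibitem[St2]{St2} M. Stolarski: On the structure of singularities of weak mean curvature flows with mean curvature bounds, arXiv:2311.16262.

\bibitem[SWX]{SWX} A. Sun, Z. Wang, J. Xue: Multiplicity one for mean curvature flow of surfaces at the first singular time, arXiv:2612.16874.

\end{thebibliography}

\end{document}
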